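\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PPull}{\mbox{\tt PUSH-PULL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}

\begin{document}

\title{A Short Proof of the Vertex Expansion Bound\\ for Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giakkoupis proved that, with high probability, \PPull{} delivers a rumor to every node of an $n$-node graph with maximum degree $\Delta$ and vertex expansion $\alpha$ within $O(\log n\cdot\log(\Delta)/\alpha)$ rounds.
We give a short, self-contained proof of this theorem.
Each uninformed node is scored by the logarithm of the rate at which it communicates with informed nodes.
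We show that a weighted sum of the scores grows at the required expected rate in every single round, whatever the informed set is.
The proof needs only first and second moments, and it gives explicit constants.
\end{abstract}

\section{Introduction}

\PPull{} is a randomized protocol for spreading a piece of information, the \emph{rumor}, through a graph.
At the outset only one node, the \emph{source}, is informed.
In each synchronous round every node \emph{calls} a uniformly random neighbor, independently of all other calls.
If either party to a call was informed before the round, then both are informed after it.
The protocol comes from work on replicated databases~\cite{Demers}, and the basic question about it is how many rounds pass before all nodes are informed.

One expects the answer to be small when the graph has no bottlenecks.
Chierichetti, Lattanzi, and Panconesi~\cite{CLPsoda} asked whether this is so when bottlenecks are measured by the \emph{vertex expansion} $\alpha$, which compares the number of outside neighbors of a set with the size of the set.
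Sauerwald and Stauffer~\cite{SS} treated regular graphs.
For general graphs, Giakkoupis and Sauerwald~\cite{GS} proved an upper bound of $O(\log^{2.5}(n)/\alpha)$, and gave graphs of maximum degree $\Delta$ that need $\Omega(\log n\cdot\log(\Delta)/\alpha)$ rounds.
Giakkoupis~\cite{G14} then closed the gap.

\paragraph{Our Contribution.}

We give a new and much shorter proof of the main theorem of~\cite{G14}, in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $G$ be a graph on $n\geq 2$ nodes whose degrees are at most $\Delta$ and whose vertex expansion is at least $\alpha>0$.
For every source and every $\beta>0$, with probability at least $1-3n^{-\beta}$, all nodes are informed after
\[
    2\left\lceil \frac{192\,(\beta+2)\cdot\ln n\cdot\log_2(2\Delta)}{\alpha}\right\rceil
\]
rounds of \PPull.
\end{theorem}

For constant $\beta$ this is $O(\log n\cdot\log(\Delta)/\alpha)$, apart from the trivial case in which $G$ is a single edge.
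We have not tried to optimize the constant.

The proof in~\cite{G14} follows a potential that gives 1 to each informed node and $1/2$ to each uninformed node with an informed neighbor.
This potential can stall for many rounds, so the proof introduces an auxiliary measure, boundary expansion, and treats two regimes separately.
In the first, it extracts a subgraph by a pruning procedure, bounds the loss from pruning with a second potential, and analyzes a reversed process on the subgraph.
In the second, it uses three different arguments for three ranges of degrees.
An induction over phases of varying length then joins the two regimes.

We replace all of these steps by one inequality about one round (Lemma~\ref{lem:growth}).
The idea is to use a finer potential, which gives an uninformed node the \emph{logarithm of its rate} of communication with informed nodes.
Informally, the logarithm helps for the following reason.
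Let $a$ and $b$ be adjacent uninformed nodes with small rates $r_a\geq r_b$, and let $w$ be the rate of calls on the edge $ab$.
Node $a$ learns the rumor with probability about $r_a$, and this raises $\log r_b$ by about $w/r_b$.
The expected gain is about $w\cdot r_a/r_b\geq w$, \emph{however small the two rates are}.
The edges at any node have total rate at least 1, so each uninformed node with an informed neighbor should contribute a constant per round.
Since the scores range over an interval of length $O(\log\Delta)$, the potential should grow by a factor of $1+\Omega(\alpha/\log\Delta)$ per round.
Section~\ref{sec:main} turns this into a proof.

\paragraph{Related Work.}

Logarithmic bounds for rumor spreading were first shown for particular topologies, such as complete graphs~\cite{FG}, and hypercubes and random graphs~\cite{FPRU}.
For graphs of conductance $\phi$, the work in~\cite{CLPsoda,CLPstoc,G11} led to the tight bound $O(\log(n)/\phi)$.
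Vertex expansion has also been studied for dynamic graphs~\cite{GSS}, for nodes that accept only one call per round~\cite{GN}, and for nodes that make several calls per round~\cite{CFV}.
The last of these papers, from 2025, describes the analysis of~\cite{G14} as the state of the art, and we know of no other proof of Theorem~\ref{thm:main}.

Several of our ingredients come from earlier work.
Giving partial credit to the neighbors of informed nodes is from~\cite{GS,G14}.
From~\cite{G14} we also take the joint treatment of push and pull through the edge rate $1/\deg(u)+1/\deg(v)$, the observation in Lemma~\ref{lem:prob}(b), and the use of a second moment to control the gain of a round.
Sums of inverse degrees like our weights $m_v$ appear there too, in the pruning procedure.
The proof ends with a standard multiplicative drift argument (see, e.g.,~\cite{DG}) and the time reversal argument of~\cite{CLPstoc}.
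What is new, to our knowledge, is the weighted logarithmic potential and the edge-by-edge bound on its growth.
Everything we use is proved below.

\section{Notation}

The graph $G=(V,E)$ is simple and undirected.
We write $N(v)$ for the neighborhood of $v$, and $\deg(v)=|N(v)|$.
The \emph{boundary} $\partial S$ of a set $S\subseteq V$ consists of the nodes outside $S$ that have a neighbor in $S$, and $S^+=S\cup\partial S$.
Vertex expansion at least $\alpha$ means that $|\partial S|\geq\alpha|S|$ whenever $|S|\leq n/2$.
In particular $G$ is connected.
Taking $|S|=\lfloor n/2\rfloor$ shows that $\alpha\leq 2$, and hence
\begin{equation}
\label{eq:expansion}
    |S^+|\leq(1+1/\alpha)\,|\partial S|\leq 3\,|\partial S|/\alpha
    \qquad\text{if } |S|\leq n/2.
\end{equation}
The set of nodes informed after $t$ rounds is $I_t$.
Finally, $[x]_+=\max\{x,0\}$.

\section{Warm-up: A Single Round}
\label{sec:round}

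Fix a non-empty set $S$ of informed nodes, and let $S'$ be the random set of informed nodes one round later.
For $v\notin S$, let $Y_v$ be the indicator of the event $v\in S'$, and let $p_v=\Exp[Y_v]$.
Thus $p_v=0$ if $v\notin S^+$.
The \emph{rate} of a node $v\in\partial S$ is the expected number of calls between $v$ and $S$ in the round,
\[
    r_v(S)=\sum_{u\in N(v)\cap S}\left(\frac1{\deg(u)}+\frac1{\deg(v)}\right).
\]

\begin{lemma}
\label{lem:prob}
For every $v\in\partial S$:
\begin{enumerate}[(a)]
\item $p_v\geq |N(v)\cap S|/\deg(v)\geq 1/\deg(v)$;
\item $p_v\geq 1/|S^+|$;
\item if $p_v\leq 1/2$, then $p_v\geq r_v(S)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Node $v$ stays uninformed exactly when it calls no node of $S$ and no node of $S$ calls it, so
\begin{equation}
\label{eq:product}
    1-p_v=\left(1-\frac{|N(v)\cap S|}{\deg(v)}\right)
    \prod_{u\in N(v)\cap S}\left(1-\frac1{\deg(u)}\right).
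\end{equation}
The first factor gives~(a).
Any other factor gives~(b), as $N(u)\subseteq S^+$ for $u\in S$.
For~(c), Equation~\eqref{eq:product} yields $1-p_v\leq e^{-r_v(S)}$, and so $r_v(S)\leq-\ln(1-p_v)\leq 2p_v$.
\end{proof}

The next lemma says that truncating a linear combination of the $Y_v$ costs little of its mean.

\begin{lemma}
\label{lem:trunc}
Let $K>0$, and let $Z=\sum_{v\in\partial S}z_vY_v$ for fixed coefficients $z_v\in[0,2K]$.
If $\Exp[Z]\leq K$, then $\Exp\big[[Z-3K]_+\big]\leq\Exp[Z]/4$.
\end{lemma}

\begin{proof}
The probability that two distinct nodes $v,w\in\partial S$ both stay uninformed is the product of their expressions~\eqref{eq:product}, except that each common neighbor $u\in S$ contributes $1-2/\deg(u)$ in place of the larger factor $(1-1/\deg(u))^2$.
Hence $\Cov[Y_v,Y_w]=\Cov[1-Y_v,1-Y_w]\leq0$, and
\[
    \Exp[Z^2]\leq\Exp[Z]^2+\sum_{v\in\partial S}z_v^2\,p_v\leq 3K\cdot\Exp[Z].
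\]
Now use $[Z-3K]_+\leq Z^2/(12K)$, which follows from $(Z-6K)^2\geq0$.
\end{proof}

\section{Bound with Vertex Expansion}
\label{sec:main}

We define the potential in Section~\ref{sec:potential}, and check that its value is $O(|S^+|\log\Delta)$.
In Section~\ref{sec:growth} we show that one round raises it by $\Omega(|\partial S|)$ in expectation, even if the increase is capped at $|S^+|$.
Because of the cap, the reciprocal of the potential decays geometrically in expectation, and this yields Theorem~\ref{thm:main} in Section~\ref{sec:finish}.

\subsection{The Potential}
\label{sec:potential}

\begin{definition}
Let $L=2\log_2(2\Delta)$.
For a non-empty set $S\subseteq V$, the \emph{level} and the \emph{weight} of a node $v$ are
\[
    \ell_v(S)=
    \begin{cases}
        0 & \text{if } v\notin S^+,\\
        \log_2\big(\Delta\cdot r_v(S)\big) & \text{if } v\in\partial S,\\
        L & \text{if } v\in S,
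    \end{cases}
    \qquad\qquad
    m_v(S)=1+\sum_{u\in N(v)\cap S^+}\frac1{\deg(u)}.
\]
The \emph{potential} of $S$ is $\Psi(S)=\sum_{v\in V}m_v(S)\cdot\ell_v(S)$.
\end{definition}

The weights are there because rounds are synchronous.
Many neighbors of $v$ may learn the rumor at once, and the logarithm then gives diminishing returns; the factor $m_v$ will make up for this.

For $v\in\partial S$ we have $2/\Delta\leq r_v(S)\leq2\Delta$, and so $1\leq\ell_v(S)\leq L-1$.
It follows that when $S$ grows, no level or weight decreases, and \emph{a node that moves from one of the three classes $V-S^+$, $\partial S$, $S$ to another gains at least 1 in level}.
Only nodes of $S^+$ have positive level.
Their total weight is at most $2|S^+|$, since each term $1/\deg(u)$ with $u\in S^+$ occurs in $\deg(u)$ weights.
Therefore
\begin{equation}
\label{eq:range}
    L\leq\Psi(S)\leq 2L\,|S^+|.
\end{equation}

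\subsection{The Growth of the Potential in One Round}
\label{sec:growth}

Let $S$, $S'$, $Y_v$ and $p_v$ be as in Section~\ref{sec:round}.
The following lemma holds for every non-empty $S$, and makes no use of expansion.

\begin{lemma}
\label{lem:growth}
Let $D=\min\{\Psi(S')-\Psi(S),\,|S^+|\}$.
Then $\Exp[D]\geq|\partial S|/8$.
\end{lemma}

We bound $D$ by a scheme of payments along edges.
An \emph{arc} is an ordered pair $(u,v)$ such that
\[
    u\in\partial S,\qquad p_u\leq1/2,\qquad v\in N(u)-S.
\]
Before the round, name the two endpoints of each arc $(u,v)$ as $a$ and $b$ so that $p_a\geq p_b$, breaking ties arbitrarily.
Neither of them lies in $S$, and by Lemma~\ref{lem:prob}(a),
\begin{equation}
\label{eq:ends}
    p_a\geq p_u\geq1/\deg(u)
    \qquad\text{and}\qquad
    p_b\leq p_u\leq1/2.
\end{equation}
In particular $a\in\partial S$.
On this arc,
\[
    \text{$a$ pays $b$ the amount}\quad \frac{Y_a}{p_a\cdot\deg(u)}.
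\]
The payment is at most 1, by~\eqref{eq:ends}, and its expectation is exactly $1/\deg(u)$.
For each node $b\in V$ let $C_b$ be the total that $b$ receives, and let $C=\sum_{b}C_b$.
We first show that a node that gets paid rises in level.

\begin{claim}
\label{clm:level}
For every node $b$, we have $\ell_b(S')-\ell_b(S)\geq\min\{1,\,C_b/2\}$.
\end{claim}

\begin{proof}
We may assume that $C_b>0$, so $b\notin S$ and $b$ has a neighbor in $S'$.
If $b$ changes class, it gains at least 1.
Otherwise $b$ lies in both $\partial S$ and $\partial S'$.
Each node $a$ that pays $b$ a positive amount is a newly informed neighbor of $b$, and so adds $1/\deg(a)+1/\deg(b)$ to the rate of $b$.
It can pay $b$ only on the arcs $(a,b)$ and $(b,a)$, and $p_a\geq p_b$, so it pays $b$ at most $(1/\deg(a)+1/\deg(b))/p_b$.
Summing over these nodes $a$ gives
\[
    r_b(S')-r_b(S)\geq p_b\,C_b\geq r_b(S)\cdot C_b/2,
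\]
where the second step uses~\eqref{eq:ends} and Lemma~\ref{lem:prob}(c).
Hence the level of $b$ rises by at least $\log_2(1+C_b/2)\geq\min\{1,C_b/2\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Write $m_b=m_b(S)$ and $X=\sum_b\min\{3m_b,C_b\}$.
Weights are at least 1 and do not decrease, so Claim~\ref{clm:level} gives
\[
    \Psi(S')-\Psi(S)\geq\sum_b m_b\cdot\min\{1,\,C_b/2\}\geq X/3.
\]
Thus $3D\geq\min\{X,3|S^+|\}=X-\big[X-3|S^+|\big]_+$.
Since $X=C-\sum_b[C_b-3m_b]_+\leq C$, we obtain
\begin{equation}
\label{eq:losses}
    3D\;\geq\;C-\sum_b\big[C_b-3m_b\big]_+-\big[C-3|S^+|\big]_+ .
\end{equation}
Both $C_b$ and $C$ are non-negative linear combinations of the $Y_a$, $a\in\partial S$, and Lemma~\ref{lem:trunc} applies to both.
\begin{itemize}
\item
\emph{It applies to $C_b$ with $K=m_b$.}
At most two arcs join $a$ and $b$, so the coefficient of $Y_a$ is at most $2\leq2m_b$.
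The arcs $(b,v)$ contribute at most 1 in total to $\Exp[C_b]$, and each arc $(u,b)$ contributes at most $1/\deg(u)$, where $u\in N(b)\cap S^+$.
So $\Exp[C_b]\leq m_b$.

\item
\emph{It applies to $C$ with $K=|S^+|$.}
On the arcs $(a,v)$, node $a$ pays at most $1/p_a\leq|S^+|$ in total, by Lemma~\ref{lem:prob}(b).
On each of the at most $|\partial S|$ arcs $(u,a)$ it pays at most 1.
So the coefficient of $Y_a$ is at most $2|S^+|$.
Also $\Exp[C]=\sum_{\text{arcs }(u,v)}1/\deg(u)\leq|\partial S|\leq|S^+|$.
\end{itemize}
Taking expectations in~\eqref{eq:losses} now gives
$3\Exp[D]\geq\Exp[C]-\Exp[C]/4-\Exp[C]/4$, that is,
\begin{equation}
\label{eq:paid}
    \Exp[C]\leq6\Exp[D].
\end{equation}
Further, every newly informed node gains at least 1 in level, and there are at most $|S^+|$ such nodes.
Hence $D\geq|S'-S|$, and
\begin{equation}
\label{eq:direct}
    \sum_{u\in\partial S}p_u\leq\Exp[D].
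\end{equation}
Finally, for each $u\in\partial S$, the arcs $(u,v)$ contribute at least $1-2p_u$ in total to $\Exp[C]$.
This is trivial if $p_u>1/2$, and otherwise they contribute $|N(u)-S|/\deg(u)\geq1-p_u$, by Lemma~\ref{lem:prob}(a).
Summing over $u$, and using~\eqref{eq:paid} and~\eqref{eq:direct}, we conclude that
\[
    |\partial S|\leq\Exp[C]+2\sum_{u\in\partial S}p_u\leq8\Exp[D].
    \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

Let $\gamma=\alpha/(96L)$, and suppose that $0<|S|\leq n/2$.
By~\eqref{eq:range} we have $\Psi(S')/\Psi(S)\geq1+x$, where $x=D/(2L|S^+|)$.
Since $0\leq x\leq1$, we have $1/(1+x)\leq1-x/2$.
Lemma~\ref{lem:growth} and~\eqref{eq:expansion} then give
\[
    \Exp\left[\frac{\Psi(S)}{\Psi(S')}\right]
    \leq1-\frac{|\partial S|}{32L\,|S^+|}
    \leq1-\gamma.
\]
Let $Q_t=1/\Psi(I_t)$ if $|I_t|\leq n/2$, and $Q_t=0$ otherwise.
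The informed set never shrinks, so the last inequality implies $\Exp[Q_{t+1}\mid I_t]\leq(1-\gamma)\,Q_t$.
By~\eqref{eq:range}, we have $Q_0\leq1/L$, and $Q_t\geq1/(2Ln)$ whenever $|I_t|\leq n/2$.
Therefore, for every source and every $t$,
\begin{equation}
\label{eq:half}
    \Pr(|I_t|\leq n/2)\leq2Ln\cdot\Exp[Q_t]\leq2n\,e^{-\gamma t}.
\end{equation}

To pass from half of the nodes to all of them we reverse time, as in~\cite{CLPstoc}.
For a node $v$, let $J_v$ be the set of nodes that a rumor with source $v$ would reach if we used the calls of rounds $2t,2t-1,\dots,t+1$, in this order.
The calls of different rounds are independent and identically distributed, so~\eqref{eq:half} holds for $J_v$ as well.
A call carries the rumor in either direction, so a chain of calls that leads from $v$ to a node $w\in J_v$ in the reversed order leads from $w$ to $v$ in the true order.
Hence $v\in I_{2t}$ whenever $I_t\cap J_v\neq\emptyset$, and this is the case if both sets have more than $n/2$ nodes.
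A union bound over $I_t$ and the $n$ sets $J_v$ yields
\[
    \Pr(I_{2t}\neq V)\leq(n+1)\cdot2n\,e^{-\gamma t}\leq3n^2e^{-\gamma t}.
\]
For $t=\lceil(\beta+2)\ln(n)/\gamma\rceil$ this is at most $3n^{-\beta}$.
As $1/\gamma=192\log_2(2\Delta)/\alpha$, the theorem follows.
\qed

\end{document}
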